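\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\E}{{\bf E}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\err}{err}

\begin{document}
\title{The Optimal Rate of Aggregation of Information\\ in Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A population chooses among $q\ge 2$ alternatives. Its members start from independent opinions that favor the best alternative by a margin $\delta$, influence one another, and then vote. Mossel, Neeman and Tamuz showed that if the process is fair and monotone, and every social type has at least $m$ members, then a wrong alternative is elected with probability at most $C_q m^{-c_q\delta/\log(1/\delta)}$.

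We find the exact exponent. For every $q$ and $\delta$, the worst possible probability of error is $m^{-\kappa+o(1)}$, where $\kappa$ is the minimum of $\log(u-\delta)/\log u-1$ over the possible probabilities $u$ of the best alternative. In particular $\kappa\ge e\delta$ always, and the constant $e$ is best possible for every $q\ge3$. The exponent was previously unknown even for two alternatives.

As a consequence, we determine the maximum size of a symmetric intersecting family of $k$-subsets of an $n$-set up to a factor $n^{o(1)}$, when $k/n\to p\in(0,1/2)$. To this accuracy, this confirms a conjecture of Ellis, Kalai and Narayanan.
\end{abstract}

\section{Introduction}

Condorcet's jury theorem~\cite{Condorcet} says that a majority vote among many independent, slightly informed voters is very likely to be right. Its probability of error is exponentially small in the number of voters. Voters who talk to each other before an election are no longer independent, however, and much of their information can be lost.

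Mossel, Neeman and Tamuz~\cite{MNT} showed that symmetry limits the loss: if every voter plays the same role as many others, then the probability of error is polynomially small. In this paper we determine the power in this polynomial decay, for any number of alternatives and any initial bias.

\subsection{Model}
We use the model of~\cite{MNT}. The voters form a finite set $V$, and the alternatives are the elements of $[q]=\{0,\dots,q-1\}$. Initial opinions are drawn independently from a distribution $\P$, under which alternative $0$ is more likely than each of the others by at least $\delta$. For $T$ rounds the voters revise their opinions in view of those of their neighbors in a graph. An election is then held. The basic example is \emph{majority dynamics}, in which $q=2$ and both the revisions and the election are decided by majority.

The revision rules and the election are required to be \emph{fair} (the names of the alternatives do not matter) and \emph{monotone} (gaining votes never harms an alternative). The winner is then a fair and monotone function $f$ of the initial opinions. Two voters have the same \emph{social type} if a symmetry of $f$ carries one to the other. We write $m$ for the size of the smallest type.

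\subsection{Overview of the results}

\subsubsection{The rate of aggregation}
The main theorem of~\cite{MNT} bounds the probability of error by $C_qm^{-c_q\delta/\log(1/\delta)}$. Our main result, Theorem~\ref{thm:main}, is that the worst case is $m^{-\kappa_q(\delta)+o(1)}$ for an explicit $\kappa_q(\delta)$. As $\delta\to0$,
\[
\kappa_2(\delta)\sim\frac{2}{\log 2}\,\delta,
\qquad\text{and}\qquad
\kappa_q(\delta)\sim e\,\delta\quad\text{for all } q\ge3 .
\]
For a concrete case, if $\delta=1/4$ and $q\geq 3$, then the worst probability of error is $m^{-1+o(1)}$.

\subsubsection{The slowest election}
The exponent is attained by seating the voters around a circle and electing the alternative with the longest run of consecutive supporters. This is a legitimate election system in the model. We do not know whether majority dynamics itself can be this slow.

\subsubsection{Persuadable voters}
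The usual proofs of aggregation integrate a lower bound on the total influence, starting from a distribution at which two alternatives are tied. We use fairness in a different way. Suppose that alternative $1$ wins with probability noticeably larger than $m^{-\kappa}$. Declare a random set of supporters of $0$ to be \emph{persuadable}, leaving just enough others that $0$ still leads. We show that $1$ can then almost always be made to win by persuading $O(\log^2 m)$ of these voters. We apply this to two coupled electorates, and show that the two coalitions can be chosen to be disjoint. This produces a profile at which both $0$ and $1$ win.

\subsection{Related work}
The use of sharp thresholds to study aggregation is due to Kalai~\cite{Kalai}, and rests on~\cite{KKL,BKKKL,Talagrand,FK}. Kalai and Mossel~\cite{KM} treated more than two alternatives, and their work is the main tool of~\cite{MNT}. Lepsveridze and Lin~\cite{LL} recently removed a $\log\log n$ factor from the theorem of Kalai and Mossel. They show that, for a transitive monotone function of $n$ votes, the distributions under which the winner is uncertain have Lebesgue measure $O_q(1/\log n)$, which is the correct order. These results do not identify the exponent.

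For two alternatives and a single social type, the theorem of Friedgut and Kalai~\cite{FK} gives an exponent $c\delta$. The best explicit constant we know of comes from Rossignol's inequality~\cite{Rossignol}, which gives an exponent asymptotic to $\delta$ as $\delta\to0$. The true value is asymptotic to $2.885\ldots\delta$. Better bounds hold for special symmetry groups~\cite{BK}; we assume only that the orbits are large.

The closest earlier work is that of Ellis, Kalai and Narayanan~\cite{EKN} on symmetric intersecting families, which corresponds to $q=2$. They analyzed the longest-run construction, proved an upper bound that matches it up to a constant factor in the exponent, and conjectured that the construction is optimal. Our example is theirs, extended to $q$ alternatives with the tie-breaking rule of~\cite{MNT}.

Several ingredients of the proof are borrowed. The compression in Section~\ref{sec:coalition} is a version of the monotonization in~\cite{BKKKL}. We represent an ordered symbol as a minimum of independent variables; Chattopadhyay and Gurumukhani~\cite{CG} use a similar encoding, together with monotonization, to find influential coalitions. The relation between entropy contraction and hypercontractivity goes back to Ahlswede and G\'acs~\cite{AG}. Influence inequalities were derived from martingale increments in~\cite{Rossignol,FS}, and one-sided noise was applied to sharp thresholds in~\cite{Lifshitz}.

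\section{Definitions and results}\label{sec:results}
Logarithms are natural. A distribution on an alphabet and the corresponding product measure are denoted by the same letter.

\subsection{Majority dynamics}
Let $G$ be a finite graph with an odd number of vertices, in which every vertex has an odd number of neighbors (loops are allowed). Each vertex starts with opinion $0$ with probability $(1+\delta)/2$, and with opinion $1$ otherwise. In each round, all vertices switch to the majority opinion of their neighborhoods. Let $\mu_\delta(G,T)$ be the probability that $0$ has the majority after $T$ rounds, and let $m(G)$ be the size of the smallest orbit of the automorphism group of $G$.

\begin{theorem*}
Fix $0<\delta<1$. As $m(G)\to\infty$, uniformly in $G$ and $T$,
\[
\mu_\delta(G,T)\ \ge\ 1-m(G)^{-\kappa_2(\delta)+o(1)},
\qquad
\kappa_2(\delta)=\frac{\log\frac{1+\delta}{1-\delta}}{\log\frac{2}{1+\delta}} .
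\]
\end{theorem*}
Automorphisms of $G$ are symmetries of the whole process, so this follows from Theorem~\ref{thm:main} below.

\subsection{Monotone dynamics}
For $x,x'\in[q]^V$ and $a\in[q]$, write $x'\ge_a x$ if $x'_v\in\{x_v,a\}$ for all $v$. A function $f:[q]^V\to[q]$ is \emph{monotone} if $f(x)=a$ and $x'\ge_a x$ imply $f(x')=a$. It is \emph{fair} if $f(\pi x)=\pi f(x)$ for every permutation $\pi$ of $[q]$, applied coordinatewise. The \emph{social types} of $f$ are the orbits of the group of permutations of $V$ that leave $f$ invariant, and $m(f)$ is the size of the smallest one.

Let $\mathcal P_\delta$ be the set of distributions $\P$ on $[q]$ with $\P(0)\ge\P(a)+\delta$ for all $a\ne0$. The \emph{efficiency} of $f$ is
\[
\mu_\delta(f)=\inf_{\P\in\mathcal P_\delta}\P(f=0).
\]
We study the worst probability of error,
\[
\err_{q,\delta}(m)=\sup\{1-\mu_\delta(f):\ f\text{ is fair and monotone},\ m(f)\ge m\}.
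\]
The number of voters is unrestricted in this supremum. Define
\begin{equation}\label{eq:kappa}
\kappa_q(\delta)=\min\left\{\frac{\log(u-\delta)}{\log u}-1\ :\ \frac{1+(q-1)\delta}{q}\le u\le\frac{1+\delta}{2}\right\}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $q\ge2$ and $0<\delta<1$,
\[
\err_{q,\delta}(m)=m^{-\kappa_q(\delta)+o(1)}\qquad\text{as } m\to\infty .
\]
\end{theorem}

For $q=2$ the interval in~\eqref{eq:kappa} is a single point, which gives the formula for $\kappa_2$ above. For more alternatives we have the following.

\begin{proposition}\label{prop:kappa}
For all $q$ and $\delta$ we have $\kappa_q(\delta)\ge e\delta$. If $q\ge3$ and $\delta\le1/4$, then $\kappa_q(\delta)$ is the unique $\kappa\in(0,1]$ with
\[
\kappa(1+\kappa)^{-1-1/\kappa}=\delta .
\]
In particular, it does not depend on $q$, and $\kappa_q(\delta)\sim e\delta$ as $\delta\to0$.
\end{proposition}

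The term $o(1)$ in Theorem~\ref{thm:main} depends on $q$ and $\delta$. To cover a bias that shrinks with $m$, we also record a uniform bound. It is in the spirit of~\cite{LL}, and follows quickly from~\cite{BKKKL} and the first lemma of our proof.

\begin{proposition}\label{prop:uniform}
There is an absolute constant $c>0$ such that, for all $q$ and $\delta$, every fair and monotone $f$ satisfies $1-\mu_\delta(f)\le\frac{q-1}{2}\,m(f)^{-c\delta}$.
\end{proposition}

\subsection{Symmetric intersecting families}
Let $s(n,k)$ be the largest size of a family of pairwise intersecting $k$-subsets of an $n$-set that is invariant under a transitive permutation group. The problem of determining $s(n,k)$ is due to Babai. Let $\mathcal F(n,k)$ be the family of $k$-subsets of $\Z_n$ whose longest run is longer than the longest run of the complement. Ellis, Kalai and Narayanan~\cite{EKN} conjectured that $s(n,k)=|\mathcal F(n,k)|$ in a range that includes the one below.

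\begin{corollary}\label{cor:ekn}
If $k/n\to p\in(0,1/2)$, then
\[
s(n,k)=n^{1-\frac{\log p}{\log(1-p)}+o(1)}\binom nk=n^{o(1)}\,|\mathcal F(n,k)| .
\]
\end{corollary}

\section{Aggregation of information}\label{sec:aggregation}

In this section we prove Theorem~\ref{thm:main} and Proposition~\ref{prop:uniform}. For the upper bounds we consider one wrong alternative at a time, and by fairness we may call it $1$.

\subsection{An order on the alternatives}
For $a,b\in[q]$, write $a\preceq b$ if $a=b$, or $a=0$, or $b=1$. This is a partial order with $0$ at the bottom and $1$ at the top, in which the other alternatives are incomparable. We extend it coordinatewise to $[q]^V$. The transposition $\sigma$ of $0$ and $1$ reverses the order.

The increasing subsets of $[q]$ are $\emptyset$, $[q]$, and the sets that contain $1$ but not $0$. We call sets of the last kind \emph{proper}. A set $A\subseteq[q]^V$ is \emph{intersecting} if there are no $x,x'\in A$ with $x\preceq\sigma x'$. For $q=2$ this is the usual notion. The set $A$ is \emph{$m$-symmetric} if it is invariant under a group of permutations of $V$ whose orbits all have size at least $m$.

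\begin{lemma}\label{lem:order}
If $f$ is fair and monotone, then $\{f=1\}$ is contained in an increasing, intersecting, $m(f)$-symmetric set.
\end{lemma}
\begin{proof}
Let $A$ be the upward closure of $\{f=1\}$. It is increasing and $m(f)$-symmetric. Suppose that it is not intersecting. Since $\sigma$ reverses the order, there are then $x,x'$ with $f(x)=f(x')=1$ and $x\preceq y:=\sigma x'$. By fairness, $f(y)=0$.

Let $z_v=x_v$ if $x_v=y_v$ or $x_v=0$. For every other $v$ we have $y_v=1$, and we let $z_v=1$. Then $z\ge_1x$ and $z\ge_0y$, so $f(z)$ equals both $1$ and $0$.
\end{proof}

The upper bound in Theorem~\ref{thm:main} will come from the following statement about a fixed distribution.

\begin{theorem}\label{thm:intersecting}
Let $\P$ be a distribution on $[q]$ with $\Delta:=\P(0)-\P(1)>0$. Suppose that $1<\theta'<\theta$ and
\begin{equation}\label{eq:theta}
\P(S)\le(\P(S)+\Delta)^\theta\qquad\text{for every proper } S .
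\end{equation}
Then there are a neighborhood $\mathcal U$ of $\P$ in the simplex and a number $m_0$ such that, for $m\ge m_0$, every increasing, intersecting, $m$-symmetric set $A$ satisfies
\[
\P'(A)<m^{1-\theta'}\qquad\text{for all }\P'\in\mathcal U .
\]
\end{theorem}

A voter $v$ is \emph{pivotal} for an increasing set $A$ at $x$ if $x$ lies in $A$ when $x_v$ is set to the top value, but not when it is set to the bottom value. The \emph{influence} $I_v(A)$ is the probability that $v$ is pivotal. Let ${\bf 1}_a$ be the point mass at $a$. Along any path $\Q_t=\Q_0+t({\bf 1}_1-{\bf 1}_0)$, the product rule gives Russo's formula
\begin{equation}\label{eq:russo}
\frac{d}{dt}\Q_t(A)=\sum_v I_v(A),
\end{equation}
with the influences computed under $\Q_t$. If $A$ is $m$-symmetric, then $\max_vI_v(A)\le\frac1m\sum_vI_v(A)$.

\subsection{Contraction of entropy}
For a random variable $G\ge0$, let $\Ent(G)=\E[G\log G]-\E G\log\E G$. Call a pair $(X,Y)$ of finite-valued random variables \emph{$s$-contracting} if
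\[
\Ent\big(\E[g(X)\mid Y]\big)\le s\,\Ent\big(g(X)\big)\qquad\text{for all } g\ge0 .
\]
Equivalently, the channel from $X$ to $Y$ shrinks relative entropy, measured against the laws of $X$ and $Y$, by a factor $s$. The next lemma is an explicit form of a principle from~\cite{AG}. It uses exponents close to $1$, where hypercontractivity loses almost nothing in the constant $s$.

\begin{lemma}\label{lem:hyper}
Let $0<s<\rho<1$ and $M\ge1$. Choose $r\in(0,1]$ with $s(1+r)M^r\le\rho$, and define $1<\alpha<\beta$ by
\[
\beta=1+r,\qquad 1-1/\alpha=\rho\,(1-1/\beta).
\]
Let $(X_v,Y_v)_{v\in V}$ be independent copies of an $s$-contracting pair, in which every atom of the first variable has probability at least $1/M$. Then for every $g\ge0$, writing $X=(X_v)$ and $Y=(Y_v)$,
\[
\big\|\E[g(X)\mid Y]\big\|_\beta\le\|g(X)\|_\alpha .
\]
\end{lemma}
\begin{proof}
Since $\alpha\le\beta$, the inequality tensorizes by Minkowski's integral inequality, so we may take $|V|=1$. Normalize $\E g(X)=1$. Then $G=\E[g(X)\mid Y]$ takes values in $[0,M]$. On this interval,
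\[
x^\beta-1-\beta(x-1)\le\beta rM^r(x\log x-x+1).
\]
Indeed, both sides and their derivatives vanish at $1$, and the second derivatives satisfy $\beta rx^{r-1}\le\beta rM^r/x$. Hence $\E G^\beta\le1+\beta rM^r\Ent(G)$, and
\[
\log\|G\|_\beta\le rM^r\Ent(G)\le srM^r\Ent(g(X))\le(1-1/\alpha)\Ent(g(X)).
\]
Jensen's inequality for the measure with density $g(X)$ gives $\log\E g(X)^\alpha\ge(\alpha-1)\Ent(g(X))$. So the right side is at most $\log\|g(X)\|_\alpha$.
\end{proof}

We need two standard sources of contracting pairs. The first is a case of Han's inequality~\cite{Han}.

\begin{lemma}\label{lem:pairs}
\begin{enumerate}
\item[(i)] If $\xi_1,\dots,\xi_k$ are i.i.d.\ with finitely many real values and $1\le j\le k$, then $(X,Y)=(\min_{i\le k}\xi_i,\ \min_{i\le j}\xi_i)$ is $(j/k)$-contracting.
\item[(ii)] If there is a value $y_0$ with $\Pr(Y=y_0\mid X)\ge\tau$ almost surely, then $(X,Y)$ is $(1-\tau)$-contracting.
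\end{enumerate}
\end{lemma}
\begin{proof}
(i) Normalize $\E g(X)=1$, and let $\nu$ be the law of $(\xi_1,\dots,\xi_k)$ tilted by $g(X)$. It is exchangeable. Let $D_i$ be the relative entropy of the law of $(\xi_1,\dots,\xi_i)$ under $\nu$ with respect to its original law. Then
\[
D_i-D_{i-1}=C-H_\nu(\xi_i\mid\xi_1,\dots,\xi_{i-1}),
\]
where $H_\nu$ is Shannon entropy and $C$ does not depend on $i$. By exchangeability these increments are nondecreasing. Since $D_0=0$, we get $D_j\le(j/k)D_k$. Finally, $D_k=\Ent(g(X))$, and $\Ent(\E[g(X)\mid Y])\le D_j$ because $Y$ is a function of $\xi_1,\dots,\xi_j$.

(ii) The channel is a mixture of a constant channel, with weight $\tau$, and some other channel. Apply the joint convexity of relative entropy and the data processing inequality.
\end{proof}

\subsection{Small coalitions of persuadable voters}\label{sec:coalition}
Let $\Q$ be a distribution on $[q]$ with $\Q(1)>0$, and let $0<d\le\Q(0)$. Define $\Q^*$ on $[q]\cup\{*\}$ by moving mass $d$ from $0$ to a new symbol $*$, which marks a persuadable voter. For $w\in([q]\cup\{*\})^V$ and $R\subseteq V$, let $w^R\in[q]^V$ be obtained by replacing each $*$ in $R$ by $1$, and each $*$ outside $R$ by $0$. Put
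\[
\cost_A(w)=\min\{|R|:\ w^R\in A\},
\]
with $\min\emptyset=\infty$. The next proposition says that an increasing event can typically be brought about at low cost, even if its probability is polynomially small.

\begin{proposition}\label{prop:coalition}
Let $s,\rho,M,r$ be as in Lemma~\ref{lem:hyper}, with $s$ rational. Suppose that
\begin{equation}\label{eq:room}
\Q(S)^s\le\Q(S)+d\qquad\text{for every proper } S,
\end{equation}
and that the distinct values of $\Q(S)$, over all increasing $S\subseteq[q]$, are at least $1/M$ apart. Let $A$ be increasing and $m$-symmetric, with $\Q(A)=\eps>0$ and $\sum_vI_v(A)\le K\eps$ under $\Q$, where $K\ge1$. Then for every integer $L\ge1$,
\[
\Q^*(\cost_A>L)\le 8K^2\big(\eps^\rho m^{1-\rho}\big)^{-r}+\frac{2K}{L}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: compression.} We replace $[q]$ by the totally ordered alphabet
\[
\Gamma=\{-\log\Q(S):\ S\subseteq[q]\text{ increasing and nonempty}\}.
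\]
Write $s=j/k$, and let $\xi_1,\dots,\xi_k$ be i.i.d.\ in $\Gamma$ with $\Pr(\xi_i\ge\ell)=e^{-\ell/k}$ for $\ell\in\Gamma$. Let $(X_v,Y_v)_{v\in V}$ be independent copies of $(\min_{i\le k}\xi_i,\ \min_{i\le j}\xi_i)$. Then $X_v\le Y_v$, the pair is $s$-contracting by Lemma~\ref{lem:pairs}(i), and every atom of $X_v$ has probability at least $1/M$.

For increasing $S\subseteq[q]$, let $\hat S=\{\ell\in\Gamma:\ell\ge-\log\Q(S)\}$, with $\hat\emptyset=\emptyset$. The map $S\mapsto\hat S$ preserves inclusion, and
\begin{equation}\label{eq:hat}
\Pr(X_v\in\hat S)=\Q(S),\qquad\Pr(Y_v\in\hat S)=\Q(S)^s .
\end{equation}

We change the alphabet one voter at a time. For $J\subseteq V$, consider the space $\Gamma^J\times[q]^{V\setminus J}$, and give each voter an independent pair consisting of a \emph{lower} and an \emph{upper} value. For $v\in J$ the pair is $(X_v,Y_v)$. For $v\notin J$ it is obtained from a sample of $\Q^*$ by reading $*$ as $0$ and as $1$, respectively. For an increasing set $C$ in this space, probabilities and influences refer to the lower values. We let $\cost_C$ be the least number of voters who must be switched to their upper values in order to land in $C$. For $J=\emptyset$ this agrees with the earlier definition.

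Fix $v\notin J$, and form $\hat C$ by replacing each fiber $S$ of $C$ in direction $v$ by $\hat S$. The set $\hat C$ is increasing. Each fiber keeps its probability, so $\hat C$ has the same probability as $C$. The same is true after fixing the value of any other voter. The influence of that voter is a difference of two such probabilities, so it is unchanged. The influence of $v$ is the probability that the fiber is neither empty nor full. It is unchanged too, because $0<\Q(S)<1$ for proper $S$.

We claim that
\begin{equation}\label{eq:compress}
\Pr(\cost_{\hat C}\le L)\le\Pr(\cost_C\le L).
\end{equation}
Condition on the pairs of all voters other than $v$. Each $R\subseteq V\setminus\{v\}$ determines a fiber of $C$ in direction $v$, by using upper values on $R$ and lower values elsewhere. Let $S$ be the union of these fibers over $|R|\le L$, and let $S'\subseteq S$ be their union over $|R|\le L-1$. Then $\cost_C\le L$ exactly when the lower value of $v$ is in $S$ or its upper value is in $S'$. Also, $\cost_{\hat C}\le L$ implies that $X_v\in\hat S$ or $Y_v\in\widehat{S'}$. There are three cases.
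\begin{itemize}
\item If $S=[q]$, then $\cost_C\le L$ holds surely.
\item If $S'=\emptyset$, then $\cost_C\le L$ has probability $\Q(S)$, and $\cost_{\hat C}\le L$ has probability at most $\Pr(X_v\in\hat S)=\Q(S)$.
\item Otherwise $0\notin S$ and $1\in S'$, so $\cost_C\le L$ has probability $\Q(S)+d$. The event $\cost_{\hat C}\le L$ implies $Y_v\in\hat S$. By~\eqref{eq:hat} and~\eqref{eq:room} it has probability at most $\Q(S)^s\le\Q(S)+d$.
\end{itemize}
This proves~\eqref{eq:compress}. After compressing $A$ in all directions, we have an increasing set $B\subseteq\Gamma^V$ with
\[
\Pr(X\in B)=\eps,\qquad I_v(B)=I_v(A)=:I_v,\qquad \Q^*(\cost_A>L)\le\Pr(\cost_B>L).
\]
The set $B$ need not be symmetric, but we still have $I_v\le K\eps/m$.

\medskip\noindent
\emph{Step 2: the upper values say little about $B$.} Define functions of $Y$ by
\[
h=\frac1\eps\Pr(X\in B\mid Y),\qquad h_v=\frac1\eps\Pr(v\text{ is pivotal for $B$ at } X\mid Y).
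\]
Thus $\E h=1$ and $\sum_v\E h_v\le K$. The function $h_v$ does not depend on $Y_v$. Changing $Y_v$ alters only the conditional law of $X_v$, so it changes $h$ by at most $h_v$.

Reveal the $Y_v$ in a fixed order, and write $h-1=\sum_vZ_v$ as a sum of martingale differences. Then $|Z_v|$ is at most the conditional expectation of $h_v$ given the earlier coordinates. By Jensen's inequality and Lemma~\ref{lem:hyper},
\[
\|Z_v\|_\beta\le\|h_v\|_\beta\le I_v^{1/\alpha}/\eps .
\]
The inequality of von Bahr and Esseen~\cite{vBE} states that martingale differences satisfy $\E|\sum Z_v|^\beta\le2\sum\E|Z_v|^\beta$ for $1\le\beta\le2$. Since $\beta/\alpha=1+r(1-\rho)$, we obtain
\[
\E|h-1|^\beta
\le2\eps^{-1-r}\cdot K\eps\cdot\Big(\frac{K\eps}{m}\Big)^{r(1-\rho)}
\le2K^2\big(\eps^\rho m^{1-\rho}\big)^{-r}.
\]
By Markov's inequality,
\begin{equation}\label{eq:h}
\Pr(h<1/2)\le8K^2\big(\eps^\rho m^{1-\rho}\big)^{-r}.
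\end{equation}

\medskip\noindent
\emph{Step 3: the distance to $B$.} This step is a simple transportation argument, in the spirit of~\cite{Marton}. Condition on a value of $Y$ with $h>0$. Then $Y\in B$, because $X\le Y$ and $B$ is increasing, so $\cost_B$ is finite. It is a function of the conditionally independent variables $X_v$, and it vanishes when $X\in B$. It changes by at most $1$ when one $X_v$ is changed, since $v$ can be added to the coalition.

Reveal the $X_v$ in a fixed order. The martingale differences of $\cost_B$ are bounded by $1$, and the $v$-th martingale difference of $1_B(X)$ has $L^1$ norm at most $\eps h_v$. By orthogonality of martingale differences,
\[
\eps h\,\E[\cost_B\mid Y]=-\Cov\big(1_B(X),\cost_B\mid Y\big)\le\eps\sum_vh_v .
\]
So when $h\ge1/2$ we have $\Pr(\cost_B>L\mid Y)\le\frac2L\sum_vh_v$. Averaging over $Y$ and using~\eqref{eq:h} completes the proof.
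\end{proof}

\subsection{Two disjoint coalitions}
We now show that an intersecting set cannot typically have low cost, as long as $0$ stays ahead of $1$ without the persuadable voters.

\begin{proposition}\label{prop:disjoint}
For $0<\tau<1$ and $M\ge1$ there is a $\gamma>0$ with the following property. Suppose that $\Q^*(0)\ge\Q^*(1)+2\tau$, and that every nonzero atom of $\Q^*$ has probability at least $1/M$. If $A$ is intersecting and $m$-symmetric, then for every integer $L\ge1$,
\[
1\le2\,\Q^*(\cost_A>L)+L(L/m)^\gamma .
\]
\end{proposition}
\begin{proof}
Couple two samples of $\Q^*$ as follows. Put mass $\Q^*(1)$ on each of $(1,0)$ and $(0,1)$. For every symbol $a\notin\{0,1\}$, including $*$, put mass $(1-\tau)\Q^*(a)$ on $(a,a)$, and mass $\tau\Q^*(a)$ on each of $(a,0)$ and $(0,a)$. Put the remaining mass on $(0,0)$; this is at least $\Q^*(0)-\Q^*(1)-\tau\ge\tau$.

Both marginals equal $\Q^*$. Given the first symbol, the second is $0$ with probability at least $\tau$. The pair is therefore $(1-\tau)$-contracting, by Lemma~\ref{lem:pairs}(ii). Let $\alpha<\beta$ be given by Lemma~\ref{lem:hyper} with $s=1-\tau$ and $\rho=1-\tau/2$, and set $\gamma=1/\alpha-1/\beta$.

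Let $(W_v,W'_v)_{v\in V}$ be independent copies of this pair. Given $W$, choose $R$ uniformly among the sets with $|R|\le L$ and $W^R\in A$. If there is no such set, let $R=\emptyset$. Choose $R'$ from $W'$ in the same way, using independent randomness.

Put $g_v(w)=\Pr(v\in R\mid W=w)$ and $p_v=\E g_v(W)$. Then $\sum_vp_v\le L$. The numbers $p_v$ are constant on orbits, so $p_v\le L/m$. By H\"older's inequality, Lemma~\ref{lem:hyper} and $0\le g_v\le1$,
\[
\Pr(v\in R\cap R')=\E[g_v(W)g_v(W')]
\le\|g_v(W)\|_\alpha\,\|g_v(W')\|_{\beta/(\beta-1)}\le p_v^{1+\gamma}.
\]
Hence $\Pr(R\cap R'\ne\emptyset)\le L(L/m)^\gamma$.

If the proposition fails, there is an outcome in which $x=W^R$ and $x'=(W')^{R'}$ both lie in $A$, and $R\cap R'=\emptyset$. Fix $v$. If $W_v=0$ or $W'_v=0$, then $x_v=0$ or $x'_v=0$. The same is true if $W_v=W'_v=*$, because the coalitions are disjoint. The only other possibility is $x_v=x'_v\notin\{0,1\}$. In every case $x_v\preceq\sigma x'_v$, which contradicts the assumption that $A$ is intersecting.
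\end{proof}

\subsection{The upper bounds}
\begin{proof}[Proof of Theorem~\ref{thm:intersecting}]
Choose a rational $s$ and a real $\rho$ with $1/\theta<s<\rho<1/\theta'$. For proper $S$ we have $\P(S)<1$, so~\eqref{eq:theta} gives the strict inequality $\P(S)^s<\P(S)+\Delta$. For a small $\tau>0$, define
\[
d=\Delta-6\tau,\qquad
\Q_t=(1-\tau)\P+\tau{\bf 1}_1+t({\bf 1}_1-{\bf 1}_0)\qquad(0\le t\le\tau).
\]
By continuity, we can fix $\tau$ so small that $d>0$ and every $\Q_t$ satisfies~\eqref{eq:room}. We have $\Q_t(1)\ge\tau$ and $\Q_t(0)-\Q_t(1)\ge\Delta-4\tau$, so
\[
\Q_t^*(0)\ge\Q_t^*(1)+2\tau .
\]
The atoms of $\Q_t^*$ other than $0$ and $1$ do not depend on $t$. Neither do the differences $\Q_t(S)-\Q_t(S')$ for proper $S$ and $S'$. So a single $M$ serves in Propositions~\ref{prop:coalition} and~\ref{prop:disjoint} for all $t\in[0,\tau]$. Let $r$ and $\gamma$ be the resulting constants.

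Let $\mathcal U$ be the set of $\P'$ with $\P'(a)\ge(1-\tau)\P(a)$ for all $a\ne1$. This is a neighborhood of $\P$. The distribution $\Q_0$ is obtained from any $\P'\in\mathcal U$ by moving mass to $1$, so $\Q_0(A)\ge\P'(A)$ for increasing $A$.

Now let $A$ be as in the theorem, and suppose that $\P'(A)\ge m^{1-\theta'}$ for some $\P'\in\mathcal U$. Then $m^{1-\theta'}\le\Q_t(A)\le1$ for all $t\in[0,\tau]$. Apply the mean value theorem to $\log\Q_t(A)$. By~\eqref{eq:russo}, there is a $t$ at which
\[
\sum_vI_v(A)\le K\,\Q_t(A),\qquad K:=1+\frac{\theta'-1}{\tau}\log m .
\]
Take $\Q=\Q_t$, $\eps=\Q_t(A)$ and $L=\lceil\log^2m\rceil$. Since $\eps^\rho m^{1-\rho}\ge m^{1-\rho\theta'}$, the two propositions give
\[
1\le16K^2m^{-r(1-\rho\theta')}+\frac{4K}{L}+L(L/m)^\gamma .
\]
As $\rho\theta'<1$, the right side tends to $0$ as $m\to\infty$. So $m$ is bounded in terms of $\P$, $\theta$ and $\theta'$.
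\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Put $\theta=1+\kappa_q(\delta)>1$ and $u_q=(1+(q-1)\delta)/q$. We first check that
\begin{equation}\label{eq:allu}
u-\delta\le u^\theta\qquad\text{for all } u\in[u_q,1].
\end{equation}
For $u\le(1+\delta)/2$ this is the definition~\eqref{eq:kappa}, and for $u=1$ it is trivial. It therefore suffices to show that $\log(u-\delta)/\log u$ is nondecreasing on $[(1+\delta)/2,1)$.

Its derivative has the sign of $\eta(u-\delta)-\eta(u)$, where $\eta(x)=-x\log x$. In this range $1-u\le u-\delta\le u$, so concavity gives $\eta(u-\delta)\ge\min\{\eta(1-u),\eta(u)\}$. This minimum is $\eta(u)$, because $\eta(1-u)-\eta(u)$ is concave on $[1/2,1]$ and vanishes at both ends. This proves~\eqref{eq:allu}.

Let $\P\in\mathcal P_\delta$. Then $\Delta=\P(0)-\P(1)\ge\delta$ and $\P(0)\ge u_q$. For proper $S$, the number $u=\P(S)+\Delta$ lies in $[\P(0),1]$, and so $\P(S)\le u-\delta\le u^\theta$. Thus~\eqref{eq:theta} holds.

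Fix $\theta'\in(1,\theta)$. Since $\mathcal P_\delta$ is compact, it is covered by finitely many of the neighborhoods in Theorem~\ref{thm:intersecting}. By Lemma~\ref{lem:order}, there is then an $m_0$ such that
\[
\P(f=1)\le m^{1-\theta'}
\]
for all $\P\in\mathcal P_\delta$ and all fair and monotone $f$ with $m(f)\ge m\ge m_0$. The set $\mathcal P_\delta$ is invariant under renaming the wrong alternatives, so by fairness the same bound holds for each of them. Hence $\err_{q,\delta}(m)\le(q-1)m^{1-\theta'}$ for $m\ge m_0$, and $\theta'$ can be taken arbitrarily close to $\theta$.
\end{proof}

For the uniform bound we use the theorem of Bourgain, Kahn, Kalai, Katznelson and Linial~\cite{BKKKL}, in the form stated in~\cite[Section~2]{GJN}. There is an absolute $c_0>0$ such that every event $A$ of probability $\mu\in(0,1)$ in a finite power of a probability space satisfies
\begin{equation}\label{eq:bkkkl}
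\sum_vI_v\ge c_0\,\mu(1-\mu)\log\frac{1}{\max_vI_v}.
\end{equation}
Here $I_v$ is the probability that the fiber of $A$ in direction $v$ has probability strictly between $0$ and $1$. For increasing sets this agrees with our definition, provided that $0$ and $1$ both have positive mass.

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Let $\P\in\mathcal P_\delta$ and $m=m(f)$, and let $A$ be given by Lemma~\ref{lem:order}. We may assume that $\P(A)>0$. Put $\Q_t=\P+t({\bf 1}_1-{\bf 1}_0)$ for $0\le t\le\Delta/2$, where $\Delta=\P(0)-\P(1)\ge\delta$. The measure $\Q_{\Delta/2}$ is invariant under $\sigma$, and $A\cap\sigma A=\emptyset$. Hence $\Q_t(A)\le\Q_{\Delta/2}(A)\le1/2$.

Let $t>0$. If $\max_vI_v\le m^{-1/2}$, then~\eqref{eq:bkkkl} gives $\sum_vI_v\ge\frac{c_0}{4}\Q_t(A)\log m$. Otherwise, symmetry gives $\sum_vI_v\ge\sqrt m\ge\log m$. By~\eqref{eq:russo}, in both cases $\frac{d}{dt}\log\Q_t(A)\ge2c\log m$ for an absolute $c>0$. Integrating gives $\P(f=1)\le\frac12m^{-c\delta}$, and we sum over the wrong alternatives.
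\end{proof}

\subsection{Where aggregation is slowest}
We now prove the lower bound in Theorem~\ref{thm:main}. Let $n>q$ be prime, and let $V=\Z_n$. The \emph{score} of an alternative is the pair consisting of the length of its longest cyclic run of votes and its total number of votes. Scores are compared lexicographically, and the alternatives with the highest score are the \emph{leaders}. If there is only one leader, it wins.

Ties are broken as in~\cite{MNT}. Suppose that there are several leaders, and let $U$ be the set of voters who support one of them. The leaders have equally many votes and $n>q$ is prime, so $0<|U|<n$. Let $z=|U|^{-1}\sum_{v\in U}v$, computed in the field $\Z_n$. The winner is the vote of the first member of $U$ in the sequence $z,z+1,z+2,\dots$.

The resulting function $f_n$ is fair. It is invariant under rotations, so $m(f_n)=n$. To see that it is monotone, suppose that $f_n(x)=a$, $x'\ge_ax$ and $x'\ne x$. In passing from $x$ to $x'$, the score of $a$ strictly increases and no other score increases. So $a$ is the only leader at $x'$.

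Write $\kappa=\kappa_q(\delta)$, and let $u$ attain the minimum in~\eqref{eq:kappa}, so that $u-\delta=u^{1+\kappa}$. Let $\P(0)=u$ and $\P(1)=u-\delta$, and divide the remaining mass equally among the other alternatives. The constraints on $u$ in~\eqref{eq:kappa} ensure that $\P$ is a distribution in $\mathcal P_\delta$.

Let $k=\lceil\log(4n)/\log(1/u)\rceil$, so that $u/(4n)\le u^k\le1/(4n)$. For large $n$, fix $N=\lfloor n/k\rfloor$ disjoint intervals of length $k$. Let $E_i$ be the event that
\begin{itemize}
\item the $i$-th interval votes unanimously for $1$,
\item none of the other $N-1$ intervals does so, and
\item no $k$ consecutive voters all vote for $0$.
\end{itemize}
Given the first condition, each of the other two fails with probability at most $nu^k\le1/4$. The events $E_i$ are disjoint, and on each of them $1$ has a higher score than $0$. Therefore
\[
1-\mu_\delta(f_n)\ge\frac N2(u-\delta)^k\ge\frac N2\Big(\frac{u}{4n}\Big)^{1+\kappa}\ge c_{q,\delta}\,\frac{n^{-\kappa}}{\log n}
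\]
for some $c_{q,\delta}>0$. Taking a prime $n\in[m,2m]$ gives $\err_{q,\delta}(m)\ge m^{-\kappa+o(1)}$. This completes the proof of Theorem~\ref{thm:main}.

\section{The value of the exponent}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
If $u$ attains the minimum in~\eqref{eq:kappa} and $\kappa=\kappa_q(\delta)$, then
\[
\delta=u(1-u^\kappa)\le\kappa\,u\log(1/u)\le\kappa/e .
\]

Now let $q\ge3$ and $\delta\le1/4$. For any $\kappa>0$, the maximum of $u-u^{1+\kappa}$ over $[0,1]$ is attained at $u_*=(1+\kappa)^{-1/\kappa}$ and equals $\kappa(1+\kappa)^{-1-1/\kappa}$. This maximum is continuous and strictly increasing in $\kappa$. It is asymptotic to $\kappa/e$ as $\kappa\to0$, and equals $1/4$ at $\kappa=1$. So it equals $\delta$ for a unique $\kappa\in(0,1]$. For this $\kappa$,
\[
\frac{\log(u-\delta)}{\log u}\ge1+\kappa\qquad(\delta<u<1),
\]
with equality at $u_*$.

It remains to check that $u_*$ lies in the interval in~\eqref{eq:kappa}. The upper constraint holds because $u_*\le1/2$. The lower constraint says that $u_*+(q-1)(u_*-\delta)\ge1$. Since $u_*-\delta=u_*/(1+\kappa)$ and $q\ge3$, it suffices to show that $(3+\kappa)(1+\kappa)^{-1-1/\kappa}\ge1$, or equivalently that
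\[
F(\kappa):=\kappa\log(3+\kappa)-(1+\kappa)\log(1+\kappa)\ge0 .
\]
This holds on $[0,1]$, because $F(0)=F(1)=0$ and $F''(\kappa)=\frac{\kappa-3}{(3+\kappa)^2(1+\kappa)}<0$.
\end{proof}

\section{On symmetric intersecting families}

\begin{proof}[Proof of Corollary~\ref{cor:ekn}]
Put $\theta=\log p/\log(1-p)>1$. The family $\mathcal F(n,k)$ is symmetric and intersecting. It is shown in~\cite[Section~3]{EKN} that, for an absolute constant $C$ and $\sqrt n\log n\le k\le n/2$,
\[
|\mathcal F(n,k)|\ge n\exp\left(-\Big(1+\frac{C}{\log n}\Big)\frac{\log(k/n)}{\log(1-k/n)}\log n\right)\binom nk .
\]
Hence $s(n,k)\ge|\mathcal F(n,k)|\ge n^{1-\theta+o(1)}\binom nk$.

For the upper bound, let $\mathcal A$ be a symmetric intersecting family of $k$-sets, and let $A\subseteq\{0,1\}^n$ be its upward closure. Then $A$ is increasing, intersecting and $n$-symmetric. Let $\P'(1)=k/n$. The density of $A$ in each layer at or above the $k$-th is at least $|\mathcal A|/\binom nk$, and $k$ is a median of the binomial distribution with parameters $n$ and $k/n$. So
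\[
\P'(A)\ge\frac{|\mathcal A|}{2\binom nk}.
\]
Apply Theorem~\ref{thm:intersecting} with $q=2$ and $\P(1)=p$. The only proper set is $\{1\}$, and~\eqref{eq:theta} reads $p\le(1-p)^\theta$, which holds with equality. Since $\P'\to\P$, we get $\P'(A)\le n^{1-\theta+o(1)}$, as required.
\end{proof}

\end{document}
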